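\documentclass[11pt,envcountsect]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Mechanism}
\def\eps{\varepsilon}
\def\Prob{\mathbb{P}\mathrm{r}}
\def\Exp{\mathbb{E}}
\def\OPT{\mbox{\sc opt}}
\def\nul{\mathrm{null}}
\def\loss{\mathrm{loss}}
\def\gain{\mathrm{gain}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\title{How Many to Verify for Truthfully Maximizing Welfare?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a truthful mechanism without money can approximate the social welfare in utilitarian voting with $m$ outcomes, if it may verify $k$ agents. For every $k\ge1$, we give an exactly truthful and robust mechanism with ratio $(2m)^{-1/(k+1)}$, and for $m\ge3$ we show that no truthful mechanism beats $(e\ln m/m)^{1/(k+1)}$. A ratio of $1-\eps$ thus takes $\Theta(\ln m/\eps)$ verifications, with an asymptotically sharp leading constant. The same order is necessary in expectation. The previous bounds, due to Fotakis, Tzamos and Zampetakis, were $O(\ln m/\eps^2)$ and $\Omega(\log m)$. Like theirs, our mechanism sometimes selects no outcome. We show that this can be avoided: there are truthful, robust and scale invariant mechanisms that always select an outcome and whose verification is $O(\ln m)$ for every fixed $\eps$, and $O(1/\eps)$ for every fixed $m$. Both orders are optimal.
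\end{abstract}

\section{Introduction}
\label{s:intro}

Suppose that two agents have to choose between two projects, which they value at $(1,0)$ and $(3,2)$. We cannot charge them, but we can check the report of one of them. A natural plan is to draw a project with probability proportional to its reported welfare, check a random supporter of it, and start again without her if she has lied. Exaggerating is then useless. Yet the plan is not truthful. The second agent gets $8/3$ by telling the truth, whereas she gets $3$, and is never checked, by reporting $(0,0)$. Her true report brings the ratio of the two totals closer to $1$, and so it makes the choice more random.

This is the simplest case of the Power mechanism of Fotakis, Tzamos and Zampetakis \cite{FTZ}, who introduced mechanism design with \emph{selective verification}. The example shows the main difficulty of their model. If few agents are verified, the randomness of the choice has to grow with the total valuation, and the agents who make it grow may be hurt by it.

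\smallskip\noindent{\bf Selective Verification: What Was Known.}
For $m$ outcomes and nonnegative valuations, \cite{FTZ} gives three mechanisms (Fig.~\ref{fig:comparison}). Power verifies $\ln m/\eps$ agents, but is only approximately truthful. Partial Power is truthful, but verifies $O(\ln m/\eps^2)$ agents and may return a null outcome that is worthless to everyone. Exponential is truthful, but needs an estimate of the optimal welfare for a multiplicative guarantee. On the negative side, \cite{FTZ} proves that a constant ratio needs $\Omega(\log m)$ verifications. It also proves that a truthful and scale invariant mechanism that verifies $o(n)$ of the $n$ agents, never returns null, and depends only on the total valuation of each outcome, is constant. To our knowledge, these results have not been improved. They leave open what exact truthfulness costs, and whether it requires the null outcome.

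\smallskip\noindent{\bf Technical Approach and Results.}
Let $\rho^*(m,k)$ be the supremum of the approximation ratios of truthful mechanisms that verify at most $k$ agents. Our main result (Theorems~\ref{th:partial} and~\ref{th:lower}) is that for all $m\ge3$ and $k\ge1$,
\[
 \left(\frac1{2m}\right)^{1/(k+1)}\ \le\ \rho^*(m,k)\ \le\ \left(\frac{e\ln m}{m}\right)^{1/(k+1)}.
\]
Hence $\rho^*(m,k)=m^{-(1+o(1))/(k+1)}$ as $m\to\infty$, uniformly in $k$. At one end of the range, a single verification gives a ratio of $\Theta(m^{-1/2})$. At the other end, $\ln(2m)/\eps$ verifications give a ratio of $1-\eps$, so exact truthfulness comes at essentially the cost of Power. For $\eps\le1/5$, we also show that $\Omega(\ln m/\eps)$ verifications are necessary in expectation (Theorem~\ref{th:expected}). Our mechanism uses the allocation of Partial Power, with a different scaling. What is new is the way it verifies the null outcome.

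We then dispose of the null outcome, using rules that look at the individual valuations and not only at their sum. A short construction verifies $O(1/\eps)$ agents for every fixed $m$ (Theorem~\ref{th:levels}). The \emph{Tiered mechanism} verifies $O(\eps^{-2}\ln^4(2/\eps)\ln(m/\eps))$ agents (Theorem~\ref{th:tiered}), which is optimal for every fixed $\eps$. It lets an agent be hurt slightly by the randomness that she brings, and repays her with a small chance of imposing her favorite lottery. When $m$ and $1/\eps$ both grow, we do not determine the optimal verification without the null outcome (see Section~\ref{s:app:concl}).

\begin{figure}[t]
{\small\centerline{\begin{tabular}{||l|c|c|c|c||}
\hline\hline
 & truthful & allocation & welfare & verification\\
\hline\hline
Power \cite{FTZ} & approximately & full & $1-\eps$ & $\ln m/\eps$\\
Partial Power \cite{FTZ} & yes & partial & $1-\eps$ & $O(\ln m/\eps^2)$\\
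Exponential \cite{FTZ} & yes & full & additive $\eps n$ & $\ln m/\eps$, expected\\
\hline
Theorem~\ref{th:partial} & yes & partial & $1-\eps$ & $\ln(2m)/\eps$\\
Theorem~\ref{th:levels} & yes & full & $1-\eps$ & $O(m2^m/\eps)$\\
Theorem~\ref{th:tiered} & yes & full & $1-\eps$ & $O(\eps^{-2}\ln^4(2/\eps)\ln(m/\eps))$\\
\hline\hline
\end{tabular}}}
\caption{\label{fig:comparison}Earlier and new mechanisms. All are robust. All are scale invariant except Exponential, whose guarantee is stated for valuations in $[0,1]$.}
\end{figure}

\smallskip\noindent{\bf Related Work.}
We take from \cite{FTZ} the model, the derivation of truthfulness from robustness and participation, the verification of random supporters of an outcome, and the correction applied after a lie is detected. Our lower bounds use their observation that an agent with a tiny valuation can imitate one with a large valuation.

Epasto, Mahdian, Mirrokni and Zampetakis \cite{EMMZ} later proved $\Omega(\log m/\delta)$ lower bounds on Lipschitz constants of soft-max functions with additive error $\delta$, and studied the Power rule in this light. Our lower bounds are similar in spirit, but they concern verification and cover mechanisms that are not functions of the total valuations. Gouleakis, Tzamos and Zampetakis \cite{GTZ} certify a maximum of sums with $O(1/\eps)$ verifications. Their guarantee is about an approximate value, and does not give truthfulness.

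Discarding part of the allocation in place of charging money was used by Cole, Gkatzelis and Goel \cite{CGG}. That welfare maximization yields participation appears in \cite{BBH,FTZ}. We compare the outcomes on two profiles by shifting a random perturbation, as Kalai and Vempala \cite{KV} do in online learning.

\section{Notation and Preliminaries}
\label{s:prelim}

We write $[m]=\{1,\dots,m\}$ and $a_+=\max\{a,0\}$. For a nonnegative vector $\vec z$, $|\vec z|$ is the sum of its coordinates.

\smallskip\noindent{\bf Agent Valuations.}
There are $m\ge2$ outcomes and a finite set of agents. Agent $i$ has a private valuation $\vec x_i\in\reals^m_{\ge0}$ and maximizes her expected value. For a profile $\vec x$, the \emph{weight} of outcome $j$ is $w_j=\sum_ix_i(j)$, and $\OPT=\max_jw_j$. The profile without the agents of a set $L$ is $\vec x_{-L}$.

\smallskip\noindent{\bf Allocation Rules.}
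A rule $f$ maps each profile, of any size, to a vector $f(\vec x)\in\reals_{\ge0}^m$ of outcome probabilities. The remaining probability $f_\nul(\vec x)=1-|f(\vec x)|$ goes to the null outcome, of value $0$. The rule has \emph{full allocation} if $f_\nul\equiv0$, and is \emph{$\rho$-approximate} if $\vec w\cdot f(\vec x)\ge\rho\,\OPT$ on all profiles. It is \emph{strongly anonymous} if it depends only on $\vec w$, and \emph{scale invariant} if multiplying all valuations by a common positive factor has no effect on it.

\smallskip\noindent{\bf Voluntary Participation.}
A rule satisfies \emph{participation} if $\vec x_i\cdot f(\vec x)\ge\vec x_i\cdot f(\vec x_{-i})$ for all $\vec x$ and $i$. To prove it, we use the following fact about real functions $S,v$ on a common domain, which is the sum of two optimality conditions:
\begin{equation}\label{eq:revealed}
 \text{if $a$ maximizes $S$ and $a'$ maximizes $S+v$, then $v(a')\ge v(a)$.}
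\end{equation}
Ties are always broken by a fixed order.

\section{Mechanisms with Selective Verification and Certified Samplers}
\label{s:model}

A \emph{mechanism} is a randomized algorithm that receives the reports and may ask an oracle, adaptively, whether the report of an agent is true. It is \emph{truthful} if a true report maximizes the expected value of every agent, whatever the others report and whichever of them lie. It \emph{induces} the rule $f$ that describes its output when nobody lies, and we attribute the properties of $f$ to it. It is \emph{robust} if its output is distributed as $f(\vec x_{-L})$ whenever the reports are $\vec x$ and the set of liars is $L$.

\smallskip\noindent{\bf Quantifying Verification.}
As in \cite{FTZ}, verification is measured on truthful profiles. Let $V$ be the set of agents queried. The mechanism \emph{verifies at most $k$ agents} if $|V|\le k$ for every truthful profile and all random choices. Its \emph{expected verification} is the supremum of $\Exp|V|$ over truthful profiles.

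\smallskip\noindent{\bf Certified Samplers.}
A \emph{certified sampler} for $f$ draws, on each profile $\vec x$, an outcome $X$ distributed as $f(\vec x)$ together with a set $V$ of agents, so that
\begin{equation}\label{eq:cert}
 \Prob[X=j\text{ and }V\cap L=\emptyset]\le f_j(\vec x_{-L})
 \qquad\text{for all sets $L$ and all }j\in[m]\cup\{\nul\}.
\end{equation}
The next lemma is the correction step of Partial Power \cite{FTZ}, stated for a general rule.

\begin{lemma}\label{l:cert}
If $f$ satisfies participation and has a certified sampler with $|V|\le k$, then $f$ is induced by a truthful and robust mechanism that verifies at most $k$ agents.
\end{lemma}

\begin{proof}
Draw $(X,V)$ on the reports $\vec x$ and verify $V$. If no lie is found, return $X$. Otherwise, verify everybody, which reveals $L$, and return $j\in[m]\cup\{\nul\}$ with probability
\[
 \frac{f_j(\vec x_{-L})-\Prob[X=j\text{ and }V\cap L=\emptyset]}{\Prob[V\cap L\ne\emptyset]}.
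\]
These numbers add up to $1$ and are nonnegative by (\ref{eq:cert}). Overall, $j$ has probability $f_j(\vec x_{-L})$, so the mechanism is robust. A lie therefore has the effect of abstention, which is not profitable by participation.
\qed\end{proof}

\section{Motivating Example: Full Allocation with Few Outcomes}
\label{s:levels}

We first show that the null outcome can be avoided once strong anonymity is dropped. We split each valuation into its level sets. Let $A_i(\tau)=\{j:x_i(j)\ge\tau\}$. For a nonempty $A\subseteq[m]$, let $\mu_i(A)$ be the length of $\{\tau>0:A_i(\tau)=A\}$, and let $\mu(A)=\sum_i\mu_i(A)$. Then $w_j=\sum_{A\ni j}\mu(A)$.

Let $q=\lceil m/\eps\rceil+1$. Draw independent multipliers $Z_A\ge1$ with $\Prob[Z_A>z]=z^{-q}$ for $z\ge1$, and let $X$ be the outcome $j$ of maximum score $\sum_{A\ni j}Z_A\mu(A)$. For each $A\ni X$ with $\mu(A)>0$, put in $V$ a sample of $q$ agents, drawn independently with probabilities $\mu_i(A)/\mu(A)$.

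\begin{theorem}\label{th:levels}
For every $\eps\in(0,1)$, there is a truthful, robust, scale invariant and $(1-\eps)$-approximate mechanism with full allocation that verifies at most $2^{m-1}(m/\eps+2)$ agents.
\end{theorem}

\begin{proof}
Agent $i$ adds $\int_0^{x_i(j)}Z_{A_i(\tau)}\,d\tau$ to the score of $j$. This is strictly increasing in $x_i(j)$, so (\ref{eq:revealed}) gives participation. The winning score is at least $\OPT$, so $w_X\ge\OPT-\sum_A(Z_A-1)\mu(A)$. The ratio follows from $\Exp[Z_A-1]\le\eps/m$ and $\sum_A\mu(A)\le m\,\OPT$.

For (\ref{eq:cert}), fix $j$ and $L$. For each $A\ni j$ with $\mu(A)>0$, let $\theta_A$ be the fraction of $\mu(A)$ that comes from outside $L$. The left side of (\ref{eq:cert}) is $f_j(\vec x)\prod_A\theta_A^q$, and we may assume that it is positive. The event that $Z_A\ge1/\theta_A$ for all these $A$ has probability $\prod_A\theta_A^q$. Conditional on it, the variables $\theta_AZ_A$ have the original joint law of the $Z_A$. So the removal of $L$ then amounts to lowering $\mu(A)$ only for sets $A\not\ni j$, and $j$ wins with probability at least $f_j(\vec x)$. Now apply Lemma~\ref{l:cert}.
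\qed\end{proof}

\section{The Partial Power Allocation with Optimal Verification}
\label{s:partial}

Fix an integer $k\ge1$, and let
\[
 \alpha=(2m)^{-1/(k+1)},\qquad\beta=2^{-1/(k+1)},\qquad\hat{\vec w}=\vec w/\|\vec w\|_{k+1}.
\]
The rule is $f_j(\vec x)=\alpha\hat w_j^k$. If $\vec w=\vec0$, it returns null and verifies nobody.

The difficulty is that liars may raise the probability of null. In \cite{FTZ}, this is handled by $\Theta(1/\eps)$ additional rounds of verification. Mechanism~\ref{alg:partial} instead charges a part of the null probability to the outcomes of large weight, verifies their supporters, and leaves the rest of the null probability unverified.

\begin{algorithm}[ht]
\caption{\label{alg:partial}A certified sampler for Partial Power}
\begin{algorithmic}[1]
\State draw $j\in[m]$ with probability $p_j=\max\{\alpha,\beta\hat w_j\}\,\hat w_j^k$; with the remaining probability, \Return $(\nul,\emptyset)$
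\State let $V$ consist of $k$ agents drawn independently with probabilities $x_i(j)/w_j$
\State \Return $(j,V)$ with probability $\alpha\hat w_j^k/p_j$, and $(\nul,V)$ otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:partial}
For every $k\ge1$, there is a truthful, robust, scale invariant and strongly anonymous mechanism that verifies at most $k$ agents and is $(2m)^{-1/(k+1)}$-approximate. In particular, for $\eps\in(0,1)$, the ratio $1-\eps$ is achieved with $k=\lfloor\ln(2m)/\eps\rfloor$.
\end{theorem}

\begin{proof}
We first check that step 1 is well defined. We have $\sum_jp_j=\beta+\Delta$, where $\Delta=\sum_j(\alpha-\beta\hat w_j)_+\hat w_j^k$. The maximum of $(\alpha-\beta t)t^k$ over $t\ge0$ is
\[
 \beta\Big(\frac\alpha\beta\Big)^{k+1}\frac{k^k}{(k+1)^{k+1}}\le\frac{\beta}{2m(k+1)}.
\]
Hence $\beta+\Delta\le\beta e^{1/(2k+2)}<1$.

Let $Z=\{\vec z\in\reals^m_{\ge0}:\|\vec z\|_{1+1/k}\le\alpha\}$. By H\"older's inequality, each $\vec z\in Z$ has $|\vec z|\le\beta$ and $\vec w\cdot\vec z\le\alpha\|\vec w\|_{k+1}$. The vector $f(\vec x)$ lies in $Z$ and attains the second bound. So the welfare is at least $\alpha\,\OPT$, and participation follows from (\ref{eq:revealed}).

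It remains to prove (\ref{eq:cert}). Fix $L$, let $\vec w'$ be the weights of $\vec x_{-L}$, and put $z_j=(w'_j/\|\vec w\|_{k+1})^k\le\hat w_j^k$ and $\zeta=\|\vec z\|_{1+1/k}\le1$. If step 1 draws $j$, then $V$ misses $L$ with probability $z_j/\hat w_j^k$. Thus $\Prob[X=j,\,V\cap L=\emptyset]=\alpha z_j$. If $\zeta=0$, this is $0$ and $f_\nul(\vec x_{-L})=1$, so we are done. Otherwise, $f(\vec x_{-L})=\alpha\vec z/\zeta$, which gives (\ref{eq:cert}) for $j\in[m]$. For the null outcome,
\begin{align*}
 \Prob[X=\nul,\,V\cap L=\emptyset]
 &=1-\beta-\Delta+\textstyle\sum_j(\beta\hat w_j-\alpha)_+z_j\\
 &=1-\beta-\Delta+\beta\,\hat{\vec w}\cdot\vec z-\alpha|\vec z|+\textstyle\sum_j(\alpha-\beta\hat w_j)_+z_j\\
 &\le1-\beta+\zeta\big(\beta-|f(\vec x_{-L})|\big)\ \le\ 1-|f(\vec x_{-L})|.
\end{align*}
The first inequality uses $\hat{\vec w}\cdot\vec z\le\zeta$ and $z_j\le\hat w_j^k$. The second uses $\zeta\le1$ and $|f(\vec x_{-L})|\le\beta$. Now apply Lemma~\ref{l:cert}.
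\qed\end{proof}

\section{The Tradeoff is Best Possible}
\label{s:lower}

The following bounds hold for every truthful mechanism that attains the stated ratio for all numbers of agents. The mechanism may return null, and it need not be robust, anonymous or scale invariant. The proofs are in Section~\ref{s:app:lower}.

\begin{theorem}\label{th:lower}
If a truthful $\rho$-approximate mechanism verifies at most $k$ agents, then
\[
 \rho\le\frac1t+\Big(1-\frac1t\Big)\frac{t^k}m\qquad\text{for all }t\ge1.
\]
Consequently, $\rho\le2m^{-1/(k+1)}$ and $\rho\le m^{-1/(7(k+1))}$ for $m\ge2$, and $\rho\le(e\ln m/m)^{1/(k+1)}$ for $m\ge3$.
\end{theorem}

The idea is to start from equal weights, where some outcome has probability at most $1/m$. With $k$ verifications, multiplying its weight by $t$ can multiply its probability only by about $t^k$. For expected verification, we combine $\lfloor\log_2m\rfloor$ independent close elections, each of which needs $\Omega(1/\eps)$ verifications on average.

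\begin{theorem}\label{th:expected}
For $0<\eps\le1/5$, every truthful $(1-\eps)$-approximate mechanism has expected verification at least $\lfloor\log_2m\rfloor/(50\eps)$.
\end{theorem}

\section{The Tiered Mechanism with Selective Verification}
\label{s:tiered}

We now combine full allocation with verification logarithmic in $m$. Given $\eps\in(0,1)$, let
\[
 \ell=\lceil\log_4(5/\eps)\rceil\ge2,\quad\ \delta=4^{-\ell},\quad\ \eta=\frac{\delta^2}{(8\ell)^4},\quad\ b=\frac{\delta}{2m\ell+1},\quad\ \lambda=\ln\Big(1+\frac1b\Big).
\]
All random variables below are independent. Each $G_o$ has density proportional to $e^{-\lambda g}$ on $[0,1]$. Each $U_r$ and each $R_i$ is uniform on $[0,1]$.

\smallskip\noindent{\bf Options.}
For $j\in[m]$ and $r\in[\ell]$, the \emph{option} $o=(j,r)$ belongs to \emph{tier} $r$. It is the lottery that selects $j$ with probability
\[
 Y_o=1-\delta_r(2-G_o),\qquad\text{where }\delta_r=4^{r-1}\delta,
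\]
and a uniformly random outcome otherwise. Thus $Y_o\in[1-2\delta_r,1-\delta_r]\subseteq[1/2,1-\delta]$. Tier $\ell+1$ has a single option, named $0$, which is the uniform lottery. The \emph{premium} of tier $r\le\ell$ is $\pi_r=2r+U_r$, and $\pi_{\ell+1}=2\ell+2+U_{\ell+1}+G_0$. Note that $\pi_r+1\le\pi_{r+1}\le4\ell$.

\smallskip\noindent{\bf Votes.}
Let $c_i=|\vec x_i|/m$ and $C=\sum_ic_i\le\OPT$. Let $M_i=\max_jx_i(j)-c_i$ and $y_i(j)=(x_i(j)-c_i)/M_i\le1$, with $y_i(j)=0$ if $M_i=0$. Put $t_i(o)=Y_o\,y_i(j)$ for $o=(j,r)$, and $t_i(0)=0$. Then agent $i$ values option $o$ at $c_i+M_it_i(o)$. Her \emph{vote} for an option $o$ of tier $r$, with $t=t_i(o)$, is
\[
 v_i(o)=\begin{cases}M_it-\delta c_i&\text{if }t<0,\\ M_it+\delta c_ih(t)+\eta c_i\pi_r&\text{if }t\ge0,\end{cases}
 \qquad\text{where }h(t)=\frac1\ell\log_4\frac1{1-t}\in[0,1].
\]

\smallskip\noindent{\bf Bonuses.}
The \emph{favorite} of agent $i$ is the option of tier $1$ with the largest $t_i$. If $M_i>0$, it has $t_i\ge1-2\delta$, so it is her best option overall. The \emph{bonus} $B_o$ is the maximum of $\delta c_i/R_i$ over the agents whose favorite is $o$, or $0$ if there are none. If $B_o>0$, the agent who attains it is the \emph{sponsor} of $o$. The \emph{winner} $J$ is the option of maximum \emph{score} $S_o=\sum_iv_i(o)+B_o$.

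\smallskip
Mechanism~\ref{alg:tiered} implements the winning lottery and records how the outcome was reached, using one of $2m\ell+1$ \emph{labels}. For $o=(j,r)$, the label $(o,+)$ stands for outcome $j$. The labels $(o,-)$ and $0$ stand for a uniformly random outcome.

\begin{algorithm}[ht]
\caption{\label{alg:tiered}A certified sampler for the Tiered mechanism}
\begin{algorithmic}[1]
\State with probability $\delta/(1+\delta)$, take a uniformly random label, let $V=\emptyset$, and go to step 4
\State compute $J$, and let $V$ consist of the sponsor of $J$, if there is one
\State if $J=0$, take label $0$; otherwise take $(J,+)$ with probability $Y_J$ and $(J,-)$ with probability $1-Y_J$
\State if $C>0$, add to $V$ a sample of $K=\lceil171(\lambda+1)/\eta\rceil$ agents, drawn independently in proportion to $c_i$ if the label is $0$, and to $x_i(j)+c_i$ if the label is $((j,r),\pm)$
\State draw the outcome $X$ that the label stands for, and \Return $(X,V)$
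\end{algorithmic}
\end{algorithm}

The randomness of $Y_o$ makes the winning probability of $o$ stable under the removal of a few agents, provided that its score grows fast enough with $Y_o$. If it does not, the premiums pass the victory to a higher tier, where $Y_o$ varies more. The premiums are also the only terms that can work against the agent who contributes them. The function $h$ keeps her loss small compared to her distance from her favorite, and her bonus makes up for that loss. Sections~\ref{s:app:tiered}--\ref{s:app:robust} make this precise and prove the following.

\begin{theorem}\label{th:tiered}
For every $\eps\in(0,1)$, there is a truthful, robust, scale invariant and $(1-\eps)$-approximate mechanism with full allocation that verifies at most $O(\eps^{-2}\ln^4(2/\eps)\ln(m/\eps))$ agents.
\end{theorem}

\appendix
\section{Appendix}

\subsection{Conclusions and Discussion}
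\label{s:app:concl}

When the null outcome is allowed, Theorems~\ref{th:partial} and~\ref{th:lower} determine $(k+1)\ln(1/\rho^*(m,k))$ up to an additive $\ln\ln m+O(1)$, for every $k\ge1$. With full allocation, we have the optimal order in each of $m$ and $\eps$ when the other is fixed. We have neither proved nor disproved that $O(\ln m/\eps)$ verifications suffice with full allocation. Theorem~\ref{th:tiered} exceeds this by a factor of $O(\eps^{-1}\ln^5(2/\eps))$.

Like Partial Power in \cite{FTZ}, our mechanisms verify everybody once a lie is found. For Mechanism~\ref{alg:partial}, the correction of Lemma~\ref{l:cert} has a closed form. For the two mechanisms with full allocation, we make no claim about the time needed to compute it.

\subsection{The Proofs of Theorem~\ref{th:lower} and Theorem~\ref{th:expected}}
\label{s:app:lower}

Fix $\sigma\in(0,1)$. In both proofs, agent $i$ has a set $A_i$ of outcomes and values all other outcomes at $0$. She is \emph{high} if she values each outcome of $A_i$ at $1$, and \emph{low} if she values each at $\sigma$. Let $X$ be the output of the mechanism. Let $\vec x$ be a truthful profile where $i$ is high, and let $\vec x'$ be the same profile with $i$ low. Then
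\begin{equation}\label{eq:imitate}
 \Prob_{\vec x'}[X\in A_i]\ \ge\ \Prob_{\vec x}[X\in A_i\text{ and }i\notin V].
\end{equation}
Indeed, if the low agent claims to be high, the execution agrees with that on $\vec x$ unless she is queried. So the lie gives her at least $\sigma$ times the right side, and the truth gives her $\sigma$ times the left side.

\begin{proof}[of Theorem~\ref{th:lower}]
Take integers $k<a\le\nu$. For each outcome $j$, there is a group of $\nu$ agents with $A_i=\{j\}$. In each group independently, make a uniformly random set of $a$ agents high. Fix an outcome $j$ whose probability is now at most $1/m$. For $a\le d\le\nu$, let $p_d$ be the probability of $j$ when its group has a uniformly random set of $d$ high agents instead.

Making a random one of these $d$ agents low leaves a uniformly random set of $d-1$ high agents. Since $|V|\le k$, averaging (\ref{eq:imitate}) gives $p_{d-1}\ge(1-k/d)p_d$ for $d>a$. Hence $p_\nu\le\binom\nu k/\big(m\binom ak\big)$. When $d=\nu$, outcome $j$ has weight $\nu$ and every other outcome has weight at most $a+\sigma\nu$. So
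\[
 \rho\nu\le a+\sigma\nu+(\nu-a)p_\nu.
\]
Letting $\sigma\to0$, and then $a\to\infty$ with $\nu/a\to t$, proves the first claim.

The choice $t=m^{1/(k+1)}$ gives $\rho\le2m^{-1/(k+1)}$. For $t=e^{s/(k+1)}$ with $s\ge0$, we have $1-1/t\le s/(k+1)$. Thus $\rho\le t^{-1}\big(1+\frac{se^s}{(k+1)m}\big)$, and so
\[
 (k+1)\ln(1/\rho)\ge s(1-e^s/m).
\]
For $s=\frac12\ln m$, the right side is at least $\frac17\ln m$. For $m\ge3$ and $s=\ln m-\ln\ln m$, it is at least $s-1$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:expected}]
Let $d=\lfloor\log_2m\rfloor$ and $\rho=1-\eps$. Identify $2^d$ of the outcomes with $\{0,1\}^d$, and let the others be worthless. For each coordinate and each of its two values, there is a group of $\nu$ agents whose set $A_i$ consists of the outcomes with that value in that coordinate. Each agent is high independently with probability $1/2$. Let $H_i$ indicate that $i$ is high, and let $I_i$ indicate that $X\in A_i$. By (\ref{eq:imitate}),
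\[
 \Prob[i\in V]\ge\tfrac12\Prob[i\in V\mid H_i=1]\ge\tfrac12\big(\Exp[I_i\mid H_i=1]-\Exp[I_i\mid H_i=0]\big)=\Exp[(2H_i-1)I_i].
\]
We have $\sum_iI_i\le d\nu$, and the welfare is at most $\sum_iH_iI_i+\sigma d\nu$. Hence $\Exp|V|\ge2\rho\,\Exp[\OPT]-d\nu-2\sigma d\nu$.

Let $a_0,a_1$ be the numbers of high agents in the two groups of one coordinate. The mean absolute deviation of the binomial distribution gives $\Exp|a_0-a_1|=\nu\binom{2\nu}{\nu}4^{-\nu}\ge\sqrt\nu/2$. The coordinates can be optimized separately, so $2\,\Exp[\OPT]\ge d(\nu+\sqrt\nu/2)$. Letting $\sigma\to0$, the expected verification is at least $d(\rho\sqrt\nu/2-\eps\nu)$. Choose $\sqrt\nu=\lfloor\rho/(4\eps)\rfloor\ge\rho/(8\eps)$. The bound is then at least $d\rho\sqrt\nu/4\ge d\rho^2/(32\eps)\ge d/(50\eps)$.
\qed\end{proof}

\subsection{The Approximation Guarantee and the Winners of the Tiered Mechanism}
\label{s:app:tiered}

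The rule of Mechanism~\ref{alg:tiered} has full allocation. It is scale invariant because the scores scale with the valuations. Since $\delta>\eps/20$, we have $|V|\le K+1=O(\eps^{-2}\ln^4(2/\eps)\ln(m/\eps))$. So Theorem~\ref{th:tiered} follows from Lemma~\ref{l:cert} and Lemmas~\ref{l:welfare}, \ref{l:participation} and~\ref{l:certified} below.

For $o=(j,r)$, we have $M_it_i(o)=Y_o(x_i(j)-c_i)$. As $4\ell\eta\le\delta$, the votes satisfy
\begin{equation}\label{eq:votes}
 -\delta c_i\le v_i(o)-M_it_i(o)\le2\delta c_i
 \qquad\text{and}\qquad
 -2c_i\le v_i(o)\le x_i(j)+c_i.
\end{equation}
The same holds for $o=0$, if we read $x_i(j)$ as $0$.

\begin{lemma}\label{l:welfare}
The rule of Mechanism~\ref{alg:tiered} is $(1-\eps)$-approximate.
\end{lemma}

\begin{proof}
Fix all random variables except the $R_i$. Let $T_o=\sum_iv_i(o)$ and $T^*=\max_oT_o$. By (\ref{eq:votes}), $T^*\ge(1-2\delta)(\OPT-C)-\delta C$, and option $o$ has welfare at least $C+T_o-2\delta C$. An option with $T_o<T^*$ wins only if $B_o\ge T^*-T_o$. This has probability at most $\sum_i\delta c_i/(T^*-T_o)$, where the sum is over the agents with favorite $o$. Therefore $\Exp[T^*-T_J]\le\delta C$, and the expected welfare of $J$ is at least $(1-2\delta)\OPT-2\delta C\ge(1-4\delta)\OPT$. Taking step 1 into account, the ratio is at least $(1-4\delta)/(1+\delta)\ge1-5\delta\ge1-\eps$.
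\qed\end{proof}

Let $C_j$ be the sum of $c_i$ over the agents with $y_i(j)\ge0$. The score of $o=(j,r)$ is
\[
 S_o=\phi_j(Y_o)-\delta(C-C_j)+\eta C_j\pi_r+B_o,
 \quad\text{where }\ \phi_j(Y)=Y(w_j-C)+\delta\sum_ic_i\,h\big(Yy_i(j)_+\big),
\]
and $S_0=\eta C\pi_{\ell+1}$. The function $\phi_j$ is convex on $[0,1)$, with $\phi_j(0)=0$ and $\phi_j'\ge w_j-C$.

\begin{lemma}\label{l:winner}
Let $C>0$, and let the options of tier $1$ have arbitrary nonnegative bonuses. If $o=(j,r)$ has maximum score, then:
\begin{enumerate}
\item[(a)] $B_o\ge\eta C/4$ or $\phi'_j(Y_o)\ge\eta C/(28\delta_r)$;
\item[(b)] if $r\ge2$, then $C_j\ge3C/4$ and $S_o\le C/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $S_o\ge S_0$ we get
\begin{equation}\label{eq:beats0}
 \phi_j(Y_o)+B_o\ge\delta(C-C_j)+\eta C.
\end{equation}
(a) Assume $B_o<\eta C/4$. If $C_j<C/2$, then (\ref{eq:beats0}) and convexity give $\phi_j'(Y_o)\ge\phi_j(Y_o)\ge\delta C/4$, which suffices because $\eta\le\delta\delta_r$. If $C_j\ge C/2$, let $Y'=Y_{(j,r+1)}$ for $r<\ell$, and $Y'=0$ for $r=\ell$. Using $S_o\ge S_{(j,r+1)}$ or (\ref{eq:beats0}), respectively, we get $\phi_j(Y_o)-\phi_j(Y')\ge\eta C/4$. Since $0<Y_o-Y'\le7\delta_r$, convexity gives the claim.

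(b) Here $B_o=0$. From $S_o\ge S_{(j,1)}$ we get $\phi_j(Y_{(j,1)})-\phi_j(Y_o)\le4\ell\eta C$, while $Y_{(j,1)}-Y_o\ge2\delta$. By convexity, $\phi_j(Y_o)\le Y_o\phi'_j(Y_o)\le2\ell\eta C/\delta\le\delta C/4$. Now (\ref{eq:beats0}) gives $C-C_j\le C/4$, and $S_o\le\delta C/4+4\ell\eta C\le C/2$.
\qed\end{proof}

\subsection{The Tiered Mechanism Satisfies Participation}
\label{s:app:participation}

\begin{lemma}\label{l:participation}
The rule of Mechanism~\ref{alg:tiered} satisfies participation.
\end{lemma}

\begin{proof}
The label of step 1 does not depend on the reports, so only the winner matters. Fix an agent $i$, and drop the index from $c_i,M_i,t_i,v_i$. We may assume $M>0$, and hence $c>0$, since otherwise she is indifferent. The total $C$ includes $c$.

Using the same random variables throughout, let $S_o$ be the scores and $J$ the winner without agent $i$. Let $J'$ be the winner after adding her votes, and $J''$ the winner after also including her bonus. Then $J''$ is $J'$ or her favorite, so $t(J'')\ge t(J')$. Put
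\[
 \loss=(t(J)-t(J'))_+,\qquad\gain=(t(J'')-t(J))_+.
\]
Since $t(J'')-t(J)\ge\gain-\loss$, it suffices to show that $\Exp[\loss]\le\Exp[\gain]$.

\smallskip\noindent\emph{The size of a loss.}
Suppose that $\loss>0$. By (\ref{eq:revealed}), $v(J')\ge v(J)$. By the definition of the votes, this forces $0\le t(J')<t(J)$, and $J'$ must be in a higher tier than $J$. Moreover,
\begin{equation}\label{eq:close}
 v(J')-v(J)\le4\ell\eta c\qquad\text{and}\qquad\delta\big(h(t(J))-h(t(J'))\big)\le4\ell\eta.
\end{equation}
Let $D=1-t(J')$. As $J'$ is not in tier $1$, $D\ge4\delta$. On $[1-D,1)$ we have $h'\ge1/(2\ell D)$, and so
\begin{equation}\label{eq:loss}
 \loss\le\frac{8\ell^2\eta D}{\delta}=\frac{\delta D}{512\ell^2}.
\end{equation}

\smallskip\noindent\emph{Reduction to a progression.}
Let $\loss_r$ equal $\loss$ if $J'$ is in tier $r$, and $0$ otherwise. It suffices to prove $\ell\,\Exp[\loss_r]\le\Exp[\gain]$ for each $r\in\{2,\dots,\ell+1\}$. Fix $r$ and all random variables except $u=U_r$ and $R_i$. Let $\Gamma(u)$ be the expectation of $\gain$ over $R_i$. With or without her votes, the scores in tier $r$ are affine in $u$, with slopes in $[0,\eta C]$, and all other scores are constant.

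Let $s=\min\{1,16\ell c/C\}$. We show that every progression $P=(z+s\mathbb Z)\cap[0,1)$ satisfies
\begin{equation}\label{eq:progression}
 \ell\sum_{u\in P}\loss_r(u)\le\sum_{u\in P}\Gamma(u).
\end{equation}
Integrating over $z\in[0,s)$ then completes the proof.

We may assume that $P$ has a point with $\loss_r>0$. Let $u_0$ be the first one. Write $u_p=u_0+ps$, $a_p=J(u_p)$, $a'_p=J'(u_p)$ and $D=1-t(a'_0)$. Since $a_0$ is outside tier $r$ and $a'_0$ is in it, $a_p=a_0$ for $p\le0$, and $a'_p$ is in tier $r$ for $p\ge0$.

We claim that $a_p$ is in tier $r$ for $p\ge1$. If such a point exists, then $s=16\ell c/C<1$. Apply Lemma~\ref{l:winner}(b) to the scores $S+v$ at $u_0$. It shows that $S_{a'_0}$ has slope at least $\eta(3C/4-c)\ge\eta C/2$; for $a'_0=0$ this is immediate. By (\ref{eq:close}), $S_{a'_0}(u_0)\ge S_{a_0}-4\ell\eta c$. One step raises $S_{a'_0}$ by at least $8\ell\eta c$, so it overtakes $a_0$, the best option outside tier $r$. This proves the claim.

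Hence $u_0$ is the only point of $P$ with $\loss_r>0$. By (\ref{eq:loss}), the left side of (\ref{eq:progression}) is at most $\delta D/(512\ell)$. We bound the right side in two cases.

\smallskip\noindent\emph{Case 1: $t(J(u))\le1-3D/4$ for all $u\in P$.}
Here her bonus repays the loss. At $u_0$, all scores $S+v$ are at most $C/2$, by Lemma~\ref{l:winner}(b), or directly if $a'_0=0$. So they are at most $C$ for every $u$. By (\ref{eq:votes}), the votes for her favorite add up to at least $-2C$. Thus her favorite wins whenever $\delta c/R_i>3C$, which has probability $\delta c/(3C)$. Her favorite has $t\ge1-2\delta\ge1-D/2$, so $\Gamma(u)\ge\delta cD/(12C)$ on $P$. Since $|P|\ge\lfloor1/s\rfloor\ge C/(32\ell c)$, the right side of (\ref{eq:progression}) is at least $\delta D/(384\ell)$.

\smallskip\noindent\emph{Case 2: $t(a_q)>1-3D/4$ for some $u_q\in P$.}
Here her votes repay the loss. By (\ref{eq:loss}), $q\ge1$. Let $\sigma_p\in[0,\eta C]$ be the slope of $S_{a_p}$. For $0\le p<q$, the optimality of $a_p$ at $u_p$ and of $a_{p+1}$ at $u_{p+1}$ gives
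\[
 0\le S_{a_p}(u_p)-S_{a_{p+1}}(u_p)\le s(\sigma_{p+1}-\sigma_p).
\]
At $u_p$, the option $a'_p$ maximizes $S+v$ and has $S_{a'_p}\le S_{a_p}$. So her votes at $u_p$ satisfy
\[
 v(a_{p+1})-v(a'_p)\le s(\sigma_{p+1}-\sigma_p).
\]
Both of these options are in tier $r$. Within a tier, her vote is an increasing function of $t$, with derivative at least $\delta c/(2\ell D)$ for $t>1-D\ge0$. With $\tau(o)=\max\{t(o),1-D\}$, it follows that
\[
 \tau(a'_p)\ge\tau(a_{p+1})-\frac{2\ell Ds}{\delta c}(\sigma_{p+1}-\sigma_p).
\]
Also, $\Gamma(u_p)\ge(t(a'_p)-t(a_p))_+\ge\tau(a'_p)-\tau(a_p)$. Summing over $0\le p<q$, and using $\Gamma\ge0$ at the other points,
\[
 \sum_{u\in P}\Gamma(u)\ge\tau(a_q)-\tau(a_0)-\frac{2\ell Ds\,\eta C}{\delta c}
 \ge\frac D4-\frac{\delta D}{512\ell^2}-\frac{\delta D}{128\ell^2}\ge\frac D8.
\]
So (\ref{eq:progression}) holds in both cases.
\qed\end{proof}

\subsection{The Sampler of the Tiered Mechanism is Certified}
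\label{s:app:robust}

We offset the removal of agents by increasing $G_o$. This is impossible when $G_o$ is close to $1$, and the random label of step 1 covers that event.

\begin{lemma}\label{l:shift}
Let $G$ be distributed as $G_o$, and let $s\ge0$. Let $H,H^-:[0,1]\to[0,1]$ be measurable, with $H^-(g+s)\ge e^{-s}H(g)$ for $0\le g\le1-s$. Then $\Exp[H^-(G)]+b\ge e^{-(\lambda+1)s}\big(\Exp[H(G)]+b\big)$.
\end{lemma}

\begin{proof}
A shift by $s$ multiplies the density by $e^{-\lambda s}$. Since $b=1/(e^\lambda-1)$, we have $\Prob[G>1-s]\le b(e^{\lambda s}-1)$. Hence
\[
 \Exp[H^-(G)]\ge e^{-(\lambda+1)s}\big(\Exp[H(G)]-b(e^{\lambda s}-1)\big)=e^{-(\lambda+1)s}\big(\Exp[H(G)]+b\big)-be^{-s},
\]
which implies the lemma.
\qed\end{proof}

\begin{lemma}\label{l:certified}
Mechanism~\ref{alg:tiered} satisfies (\ref{eq:cert}).
\end{lemma}

\begin{proof}
If $C=0$, all scores are $0$ on every subprofile, and (\ref{eq:cert}) is trivial. Let $C>0$. Each label stands for a fixed lottery, so it suffices to prove (\ref{eq:cert}) with labels in place of outcomes.

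Fix $L$ and a label, and let $o$ be its option. Let $\omega$ be $Y_o$, $1-Y_o$ or $1$, according as the label is $(o,+)$, $(o,-)$ or $0$. Let $W$ be the total sampling weight in step 4, so $W=w_j+C$ for $o=(j,r)$ and $W=C$ for $o=0$. Let $\xi W$ be the sampling weight of $L$, and put $s=171\xi/\eta$. The sample of step 4 misses $L$ with probability $(1-\xi)^K\le e^{-(\lambda+1)s}$.

Let $\mathcal E$ be the event that $J=o$ and $o$ has no sponsor in $L$. Let $J^-$ be the winner on $\vec x_{-L}$. Step 1 gives each label probability $b/(1+\delta)$, and step 2 is reached with probability $1/(1+\delta)$. So it suffices to show that
\begin{equation}\label{eq:goal}
 \Exp[\omega\one\{J^-=o\}]+b\ \ge\ e^{-(\lambda+1)s}\big(\Exp[\omega\one_{\mathcal E}]+b\big).
\end{equation}
We use the following consequence of (\ref{eq:votes}). For any values of the random variables, deleting the votes of $L$ reduces the lead of $o$ over any other option by at most $3\xi W$.

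If $o=0$, increasing $G_0$ by $s$ raises $S_0$ by $\eta sC\ge3\xi W$ and changes no other score. Removing $L$ cannot raise a bonus. So a point of $\mathcal E$ with $G_0\le1-s$ is shifted to a point where $J^-=0$, and Lemma~\ref{l:shift} gives (\ref{eq:goal}).

Now let $o=(j,r)$. Call a value of $G_o$ \emph{steep} if $\phi'_j(Y_o)\ge\eta C/(28\delta_r)$, where $\phi_j$ and $C$ refer to the whole profile, and \emph{flat} otherwise. By convexity, a steep value stays steep when it is increased. We split both expectations in (\ref{eq:goal}) accordingly. Recall that $W\le\phi'_j(Y_o)+2C$.

\smallskip\noindent\emph{Steep values.}
Here $W\le57\delta_r\phi'_j(Y_o)/\eta$. Take a point of $\mathcal E$ with a steep $G_o\le1-s$, and increase $G_o$ by $s$. The sum of all votes for $o$ grows by at least $\delta_rs\,\phi'_j(Y_o)\ge3\xi W$, and the votes for other options do not change. Each favorite stays the same or becomes $o$. Now remove $L$. The original sponsor of $o$, if any, remains, so $B_o$ is at least its original value, and no other bonus has grown. Hence $J^-=o$ at the shifted point. Moreover, $\omega$ is at least $e^{-s}$ times its original value, because $(2-g-s)/(2-g)\ge1/(1+s)$ for $g\le1-s$. Apply Lemma~\ref{l:shift} to the conditional expectations of $\omega\one_{\mathcal E}$ and $\omega\one\{J^-=o\}$ given $G_o$, set to $0$ on flat values. This gives
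\[
 \Exp[\omega\one\{J^-=o,\text{ steep}\}]+b\ge e^{-(\lambda+1)s}\big(\Exp[\omega\one\{\mathcal E,\text{ steep}\}]+b\big).
\]

\smallskip\noindent\emph{Flat values.}
Here $W\le3C$. On $\mathcal E$, Lemma~\ref{l:winner}(a) gives $B_o\ge\eta C/4\ge\eta W/12$, so $o$ has a sponsor $i\notin L$. Divide $R_i$ by $1+s$. This raises $B_o$ by $sB_o\ge3\xi W$ and changes nothing else. After removing $L$, we have $J^-=o$, still with sponsor $i$. The map multiplies probabilities by $1/(1+s)\ge e^{-s}$, and its images for different sponsors are disjoint. Therefore
\[
 \Exp[\omega\one\{J^-=o,\text{ flat}\}]\ge e^{-s}\,\Exp[\omega\one\{\mathcal E,\text{ flat}\}].
\]
Adding the last two displays proves (\ref{eq:goal}).
\qed\end{proof}

\end{document}
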